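# A nonlinear two-piece property for free boundary minimal hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lima and Menezes proved that every linear function has a connected positivity set on an embedded free boundary minimal hypersurface of the unit ball. We extend this, in all dimensions, to an infinite-dimensional cone of nonlinear functions. For example, an embedded free boundary minimal surface in $B^3$ remains connected when the concentric ball of radius $1/e$ is removed. We also obtain an energy inequality, sharp for surfaces, for the intersection of any two free boundary minimal hypersurfaces. Finally, we upgrade the two-piece property to the full Fraser–Li conjecture for a class of surfaces with one mirror symmetry. The class allows every genus and every number of boundary components.

## 1. Introduction

Let $n\ge2$ and let $B$ be the closed unit ball of $\mathbb R^{n+1}$. Call a smooth compact immersed hypersurface $\Sigma$ in $B$ *neat* if $\partial\Sigma$ is exactly the preimage of $\partial B$ and the outward conormal is $\eta=x$. A *free boundary minimal hypersurface* is a neat minimal one. Put
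$$Q(u)=\int_\Sigma|\nabla u|^2-\int_{\partial\Sigma}u^2 .$$
On a free boundary minimal hypersurface, linear functions satisfy $\Delta u=0$ and $\partial_\eta u=u$. So the first nonzero Steklov eigenvalue satisfies $\sigma_1\le1$. The empty set counts as connected.

### Known results

Following Ros's theorem in $S^3$ [Ro], Lima and Menezes proved the *two-piece property*: if $\Sigma$ is an embedded free boundary minimal hypersurface, then $\Sigma\cap\{\ell>0\}$ is connected for every linear function $\ell$. They treated $n=2$ in [LM1] and all $n$ in [LM2]. Naff and Zhu [NZ] proved that two such hypersurfaces meet in every closed half-ball, and that this also holds in balls of space forms.

The two-piece property is predicted by the conjecture of Fraser and Li that $\sigma_1=1$ for embedded $\Sigma$. They proved $\sigma_1\ge1/2$ [FL]. Chodosh and Gianocca [CG] recently proved the conjecture for surfaces of genus zero, and Parise and Zhu [PZ] independently proved it for annuli. In positive genus it is known for surfaces with certain symmetry groups, by Kusner and McGrath [KM]. It also holds by construction for the examples of Karpukhin, Kusner, McGrath and Stern [KKMS].

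### New results

Call $\varphi\in C^\infty(B)$ **admissible** if, at every point where $\varphi>0$,

1. $\operatorname{tr}_\Pi\nabla^2\varphi\ge0$ for every $n$-plane $\Pi$, and
2. $\partial_r\varphi\le\varphi$ if the point lies on $\partial B$.

Linear functions satisfy both conditions with equality.

**Theorem A.** *Let $\Sigma\subset B$ be an embedded free boundary minimal hypersurface. Then $\Sigma\cap\{\varphi>0\}$ is connected for every admissible $\varphi$.*

There is no assumption of symmetry, topology or transversality. For the applications, let
$$\Phi(t)=\int_1^t s^{1-n}\,ds$$
and define $r_n$ by $\Phi(r_n)=-1$. Thus
$$r_2=1/e,\qquad r_n=(n-1)^{-1/(n-2)}\quad(n\ge3).$$

**Corollary B.** *If $\Sigma$ is an embedded free boundary minimal hypersurface, then $\Sigma\cap\{|x|>r_n\}$ is connected. It suffices that $\Sigma$ be embedded, neat, and minimal in $\{|x|>r_n\}$. In this form the statement is false for every radius in $(r_n,1)$.*

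For $x,a\in B$ put $[x,a]=(1-2x\cdot a+|x|^2|a|^2)^{1/2}$ and $\psi(x,a)=\Phi([x,a])+x\cdot a$. Define
$$G(x,a)=1+\Phi(|x-a|)+\psi(x,a)+n\int_0^1\frac{\psi(sx,a)}{s^2}\,ds .$$

**Theorem C.** *Let $\Sigma,\Sigma'$ be immersed free boundary minimal hypersurfaces in $B$. Their intersection carries a probability measure $\mu$ with*
$$\int x\,d\mu=0\qquad\text{and}\qquad\iint G\,d\mu\,d\mu\ge0. \tag{1}$$
*In particular, $\iint\Phi(|x-a|)\,d\mu\,d\mu\ge-(n+3)/2$. If $\Sigma'$ is an equatorial disk, then $\iint\Phi(|x-a|)\,d\mu\,d\mu\ge-1$. For $n=2$, the inequality in (1) is sharp for two distinct equatorial disks.*

The existence of $\mu$ with barycenter zero is equivalent to the half-ball intersection property. The inequality adds that the intersection is uniformly large. For instance, every equatorial slice of a free boundary minimal surface in $B^3$ has logarithmic capacity at least $1/e$.

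Proposition 1 below shows that the Fraser–Li conjecture is equivalent to the intrinsic version of Theorem A. We prove that version in the following case.

**Theorem D.** *Let $\Sigma\subset B^3$ be an embedded free boundary minimal surface, not a flat disk, that is invariant under $x_3\mapsto-x_3$. Suppose that $P=\Sigma\cap\{x_3\ge0\}$ has genus zero and that $P\cap\partial B$ lies in a single component of $\partial P$. Then $\sigma_1(\Sigma)=1$, and the first eigenspace is spanned by $x_1,x_2,x_3$.*

This is the symmetry type of a doubling of the equatorial disk (compare [KKMS]). It does not restrict the topology of $\Sigma$: if $P$ has $h+1$ boundary circles and $P\cap\partial B$ consists of $b$ arcs, then $\Sigma$ has genus $h$ and $b$ boundary components.

We do not prove the Fraser–Li conjecture in general. Nor do we claim that $r_n$ is optimal among hypersurfaces that are minimal everywhere.

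### Sources of the methods

The proof of Theorem A uses the conformal metric $\varphi^{-2}|dx|^2$. Naff and Zhu [NZ] use this metric for half-balls and trace the idea to Ilmanen [Il]. Condition 1 is the sub-static condition, which appears with the same metric in [Br]. In our setting the distance between two pieces need not be attained, and we deal with this by a differential inequality and a parabolicity argument.

The proof of Theorem D transfers $Q$ to a form on $S^2$ with nonnegative coefficients. According to the account in [PZ], the genus zero proof in [CG] also represents $Q$ by a nonnegative tensor field. We use vertical projection and attach a cone of segments to the boundary. Lemma 5 is a version of Hilbert's spectral form of Minkowski's quadratic inequality. A discrete analogue is in [Lo].

## 2. The intrinsic form of the problem

Let $\Sigma$ be a connected free boundary minimal hypersurface. Call $\varphi\in C^1(\Sigma)$ a *subsolution* if, on $\{\varphi>0\}$, it is smooth and satisfies $\Delta\varphi\ge0$, with $\partial_\eta\varphi\le\varphi$ at boundary points. Admissible functions restrict to subsolutions.

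**Proposition 1.** *We have $\sigma_1(\Sigma)=1$ if and only if $\{\varphi>0\}$ is connected for every subsolution $\varphi$.*

*Proof.* If $u$ is an eigenfunction with eigenvalue $\sigma\in(0,1)$, then $|u|^{1/\sigma}$ is a subsolution. Its positivity set is disconnected because $u$ changes sign.

Conversely, suppose $\sigma_1=1$ and let $S_1,S_2$ be distinct components of $\{\varphi>0\}$. Put $\varphi_i=\varphi\mathbf 1_{S_i}$. Testing the subsolution inequalities with $(\varphi_i-\delta)^+$ and letting $\delta\to0$ gives $Q(\varphi_i)\le0$. In particular $\varphi_i\not\equiv0$ on $\partial\Sigma$.

Choose $c_1,c_2>0$ so that $u=c_1\varphi_1-c_2\varphi_2$ has mean zero on $\partial\Sigma$. Since $Q(u)\le0$, the function $u$ is a first eigenfunction, hence harmonic. Apply Hopf's lemma at an interior point of $\partial\{u>0\}$ that is touched by a ball in $\{u>0\}$. At that point $u=0$ and $\nabla u\ne0$. Nearby $\varphi=u^+/c_1+u^-/c_2$, which is not $C^1$. This is a contradiction. ∎

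An equatorial disk has $\sigma_1=1$, so Theorem A holds for equatorial disks. Any two points of $B$ lie in an equatorial disk. Therefore **$\{\varphi>0\}\subset B$ is connected for every admissible $\varphi$.**

## 3. Proof of Theorem A

**Proposition 2.** *Let $\varphi$ be admissible, and let $\Sigma,\Sigma'$ be neat hypersurfaces that are minimal where $\varphi>0$. Let $S$ and $S'$ be components of $\{\varphi>0\}$ in $\Sigma$ and in $\Sigma'$. If their images are disjoint, then $S$ is totally geodesic.*

*Proof.* Let $M=\{\varphi>0\}\subset B$, $\Lambda=\sup_B|\nabla\varphi|$ and $\rho=(1-|x|^2)/2$. Give curves in $M$ the length
$$\mathcal L(\gamma)=\int\frac{|\gamma'|}{\varphi(\gamma)}.$$
Along a curve starting at $x$ with $\mathcal L\le R$, we have
$$e^{-\Lambda R}\le\varphi/\varphi(x)\le e^{\Lambda R}. \tag{2}$$
For $x\in S$, let $d(x)$ be the $\mathcal L$-distance in $M$ from $x$ to $S'$. The set $M$ is connected and the image of $S'$ is closed in $M$. So $d$ is finite, positive and locally Lipschitz. By (2) and Arzelà–Ascoli, $d(x)$ is attained.

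For an interior point $x$ of $S$, fix a minimizer $\gamma:[0,l]\to M$ from $x$ to $y\in S'$, parametrized by Euclidean arclength. Put $e=\gamma'(0)$. In the open ball $\gamma$ is smooth and
$$\gamma''=-\frac{\nabla\varphi-\langle\nabla\varphi,\gamma'\rangle\gamma'}{\varphi}. \tag{3}$$

**Step 1: $\gamma$ avoids $\partial B$.** Suppose it first reaches $\partial B$ at $z=\gamma(s_0)$. By (3) it is smooth on $[0,s_0]$, and along it
$$\rho''=\frac{\langle\gamma,\nabla\varphi\rangle-\varphi}{\varphi}+\frac{\langle\gamma',\nabla\varphi\rangle}{\varphi}\,\rho' .$$
By condition 2, the first term is at most $C\rho$ near $s_0$. The one-dimensional Hopf lemma gives $\rho'(s_0)<0$, that is, $c:=\langle\gamma'(s_0^-),z\rangle>0$.

If $s_0<l$, then $\langle\gamma(s_0+\varepsilon)-z,z\rangle\le0$. Hence
$$|\gamma(s_0+\varepsilon)-\gamma(s_0-\varepsilon)|^2\le2\bigl(1+\sqrt{1-c^2}\bigr)\varepsilon^2+o(\varepsilon^2).$$
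If $s_0=l$, neatness gives a point $z-c\varepsilon z+o(\varepsilon)$ of $S'$. Its distance from $\gamma(l-\varepsilon)$ is $\sqrt{1-c^2}\,\varepsilon+o(\varepsilon)$.

In both cases a short arc of $\gamma$ can be replaced by a chord in $M$ that is shorter by a fixed factor. Since $\varphi$ is continuous, this decreases $\mathcal L$, a contradiction.

So $\gamma$ is smooth, $y$ is an interior point of $S'$, and $\gamma$ meets $S'$ orthogonally.

We also need an estimate near $\partial\Sigma$. As $x$ ranges over the interior points of a compact subset of $S$, the length $l$ is bounded below, and $|\gamma''|$ is bounded by (2) and (3). Thus $0\le\rho(\gamma(s))\le\rho(x)-s\langle e,x\rangle+Cs^2$. Taking $s=\sqrt{\rho(x)}$ gives, for small $\rho(x)$,
$$\langle e,x\rangle\le C'\sqrt{\rho(x)}. \tag{4}$$

**Step 2: an upper barrier for $d$.** Extend $\gamma$ slightly as a solution of (3). Choose an orthonormal normal frame $E_1,\dots,E_n$ with $E_i'=-\langle E_i,\gamma''\rangle\gamma'$. For $a\in\mathbb R^n$ put $V=\sum a_iE_i$ and $\Xi(t,a)=\gamma(t)+V(t)$. By (3),
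$$\partial_t\Xi=\Bigl(1+\frac{d\varphi(V)}{\varphi}\Bigr)\gamma',$$
where $\varphi$ and its derivatives are evaluated at $\gamma(t)$. Therefore
$$\frac{|\partial_t\Xi|}{\varphi(\Xi)}=\frac1\varphi-\frac{\nabla^2\varphi(V,V)}{2\varphi^2}+O(|a|^3). \tag{5}$$

Near $y$, a sheet of $S'$ has the form $\{\Xi(l+h(a),a)\}$ with $h(0)=0$ and $dh(0)=0$. The matrix $A'=\nabla^2h(0)$ is its second fundamental form, so $\operatorname{tr}A'=0$.

The map $\Xi$ is a local diffeomorphism at $(0,0)$. Near $x$ define
$$\bar d(\Xi(s,a))=\int_s^{l+h(a)}\frac{|\partial_t\Xi(t,a)|}{\varphi(\Xi(t,a))}\,dt .$$
Then $\bar d$ is smooth, $\bar d\ge d$ on $S$ near $x$, and $\bar d(x)=d(x)$. By (5), up to third-order terms in $(s,a)$,
$$\bar d=d(x)-\int_0^s\frac{dt}{\varphi(\gamma(t))}+\frac12H(a,a),\qquad H_{ij}=\frac{A'_{ij}}{\varphi(y)}-\int_0^l\frac{\nabla^2\varphi(E_i,E_j)}{\varphi^2}\,dt .$$
Condition 1 gives $\operatorname{tr}H\le0$. Regard $H$ as a form on $\mathbb R^{n+1}$ with $e$ in its kernel.

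At $x$, the coordinate $s$ has gradient $e$ and Hessian $\gamma''\otimes e+e\otimes\gamma''$. Write $g=\nabla\varphi/\varphi$. Using (3), we find at $x$ that
$$\nabla\bar d=-\frac e\varphi,\qquad\nabla^2\bar d=\frac{g\otimes e+e\otimes g-\langle g,e\rangle\,e\otimes e}{\varphi}+H .$$

Let $\nu$ be a unit normal of $S$ at $x$, and let $e^T$ be the tangential part of $e$. Put $\mathcal D=\varphi^{-2}\operatorname{div}_S(\varphi^2\nabla^S\,\cdot\,)$. Since $S$ is minimal, $\Delta_S\bar d$ is the tangential trace of $\nabla^2\bar d$. The drift term of $\mathcal D\bar d$ is $-2\langle g,e^T\rangle/\varphi$, and it cancels the mixed terms in that trace. Hence
$$\mathcal D\bar d=\operatorname{tr}H-H(\nu,\nu)-\frac{\langle g,e\rangle}{\varphi}|e^T|^2 .$$
The component of $\nu$ orthogonal to $e$ has length $|e^T|=\varphi|\nabla^S\bar d|$. So at $x$,
$$\mathcal D\bar d\le(\varphi^2\|H\|+\Lambda)\,|\nabla^S\bar d|^2 .$$
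If $d(x)\le R$, then (2) gives
$$\varphi(x)^2\|H\|\le\varphi(x)\,e^{\Lambda R}\Bigl(\sup_{\Sigma'}\|A'\|+R\sup_B\|\nabla^2\varphi\|\Bigr).$$
Thus there is $\kappa=\kappa(R)>0$, independent of $x$, such that
$$\mathcal D\bar d(x)\le\kappa\,|\nabla^S\bar d(x)|^2\qquad\text{whenever }d(x)\le R. \tag{6}$$

**Step 3: $d$ is constant.** Fix $R>\inf d$ and set
$$w=1-\exp(-\kappa\min\{d,R\}),$$
so that $0\le w\le1$. At each interior point, $w$ is touched from above by a smooth function $\bar w$ with $\mathcal D\bar w\le0$ at that point. Indeed, if $d<R$ we take $\bar w=1-e^{-\kappa\bar d}$ and use (6), and otherwise we take a constant.

Hence $\mathcal Dw\le0$ in the viscosity sense in the interior. For linear elliptic operators with smooth coefficients, continuous viscosity supersolutions are distributional supersolutions [Is]. Therefore
$$\int_S\varphi^2\langle\nabla w,\nabla\zeta\rangle\ge0 \tag{7}$$
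for every Lipschitz $\zeta\ge0$ that has compact support in $S$ and vanishes on $\partial\Sigma$.

We now remove the condition on $\partial\Sigma$. Wherever $w$ is differentiable, $\nabla w=\nabla^S\bar w$ is a locally bounded nonnegative multiple of $-e^T$. Also $\nabla^S\rho=-x^T$, and $x^T-x\to0$ at $\partial\Sigma$. By (4),
$$\langle\nabla w,\nabla^S\rho\rangle\le o(1)\qquad\text{as }\rho\to0,$$
uniformly almost everywhere on $\operatorname{spt}\zeta$. The set $\{\rho<\varepsilon\}\subset\Sigma$ has volume $O(\varepsilon)$. Apply (7) to $\zeta\min\{\rho/\varepsilon,1\}$ and let $\varepsilon\to0$. The term containing $\nabla\rho$ has nonpositive upper limit, so (7) holds for every compactly supported Lipschitz $\zeta\ge0$.

Take $\zeta=(1-w)\chi^2$ with $\chi=\min\{1,(\varphi/\delta-1)^+\}$. By (7) and Cauchy–Schwarz,
$$\int_S\varphi^2\chi^2|\nabla w|^2\le4\int_S\varphi^2|\nabla\chi|^2\le16\Lambda^2\operatorname{vol}\bigl(S\cap\{\delta<\varphi<2\delta\}\bigr).$$
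The right side tends to zero with $\delta$. So $w$ is constant. Since $R>\inf d$, so is $d$.

**Step 4: rigidity.** Now $\gamma$ minimizes $\mathcal L$ among all curves from $S$ to $S'$. In particular it is orthogonal to $S$. Near $x$ write $S=\{\Xi(h_0(a),a)\}$. Then $A=\nabla^2h_0(0)$ is the second fundamental form of $S$ at $x$.

Allow $a$ to depend on $t$. The curve $t\mapsto\Xi(t,\varepsilon a(t))$ has the additional normal velocity $\varepsilon\sum a_i'E_i$. By (5), its $\mathcal L$-length between $S$ and $S'$ is $d(x)+\frac{\varepsilon^2}{2}I(a,a)+O(\varepsilon^3)$, where
$$I(a,a)=\int_0^l\Bigl(\frac{|a'|^2}{\varphi}-\frac{\nabla^2\varphi(V,V)}{\varphi^2}\Bigr)dt+\frac{A'(a(l),a(l))}{\varphi(y)}-\frac{A(a(0),a(0))}{\varphi(x)} .$$
So $I\ge0$. The sum of $I(a,a)$ over an orthonormal basis of constant vectors is at most zero, by condition 1 and $\operatorname{tr}A=\operatorname{tr}A'=0$. Hence $I(a,b)=0$ for every constant $a$ and every function $b$.

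Take $b$ uniformly bounded, with $b(0)=b_0$ fixed and with support shrinking to $0$. Since $a'=0$, the limit gives $A(a,b_0)=0$. Thus $A=0$ at every interior point of $S$. ∎

*Proof of Theorem A.* By analyticity, a connected free boundary minimal hypersurface with a totally geodesic open subset is an equatorial disk.

If $\Sigma$ had two components, Proposition 2 with $\varphi=1$ would make both of them equatorial disks. They would then meet at the origin. So $\Sigma$ is connected.

If $\Sigma\cap\{\varphi>0\}$ had two components, Proposition 2 would make $\Sigma$ an equatorial disk. That case was settled in Section 2. ∎

## 4. Proofs of Corollary B and Theorem C

For $x\ne a$, put $t=|x-a|$ and $\omega=(x-a)/t$. The function $\Phi(|x-a|)$ has Hessian $t^{-n}(I-n\,\omega\otimes\omega)$. Its trace on every $n$-plane is nonnegative, so it satisfies condition 1.

*Proof of Corollary B.* The function $1+\Phi(|x|)$ satisfies $\partial_r\varphi=\varphi$ on $\partial B$. Smooth it near the origin, keeping it negative there. The result is admissible, and its positivity set is the shell $\{|x|>r_n\}$.

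Suppose $\Sigma$ has two components in the shell. Both are totally geodesic by Proposition 2. Each reaches $\partial B$, because $|x|^2$ is strictly subharmonic on it. So each is the part of an equatorial disk that lies in the shell. Any two such sets meet, which contradicts embeddedness.

For sharpness, let $r_n<r'<r<1$. Solve the radial minimal graph equation
$$\frac{u''}{1+u'^2}+\frac{n-1}{t}u'=0,\qquad u(\cos\varepsilon)=\sin\varepsilon,\quad u'(\cos\varepsilon)=\tan\varepsilon .$$
The graph meets $\partial B$ orthogonally. By smooth dependence on $\varepsilon$,
$$u=\varepsilon(1+\Phi(t))+O(\varepsilon^2)>0\qquad\text{on }[r',\cos\varepsilon].$$
Extend $u$ over $\{t\le r'\}$ as a smooth positive radial function of size $O(\varepsilon)$. For small $\varepsilon$, the graphs of $u$ and $-u$ are disjoint, neat, and minimal in $\{|x|>r\}$. ∎

*Proof of Theorem C.* Let $K$ be the intersection of the two images. Let $\mathcal C$ be the convex cone of functions $\varphi\in C^\infty(B)$ that satisfy condition 1 everywhere and $\partial_r\varphi=\varphi$ on $\partial B$.

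**Step 1: each $\varphi\in\mathcal C$ is nonnegative somewhere on $K$.** Suppose not. For small $\varepsilon>0$, the function $\varphi+\varepsilon$ is admissible and its positivity set misses $K$. This set meets $\Sigma$, because
$$\int_{\partial\Sigma}\varphi=\int_\Sigma\Delta\varphi\ge0 .$$
Likewise it meets $\Sigma'$. By Proposition 2 and analyticity, each of $\Sigma,\Sigma'$ contains an equatorial disk. Hence $K$ contains $D\cap\{\ell=0\}$ for some equatorial disk $D$ and some unit linear function $\ell$ on $D$. Green's formula gives
$$\int_{D\cap\{\ell=0\}}\varphi=\int_{D\cap\{\ell>0\}}\ell\,\Delta_D\varphi\ge0,$$
a contradiction.

In particular $K\neq\emptyset$. By Hahn–Banach, we may separate $\mathcal C|_K$ from the open cone of negative functions in $C(K)$. This gives a probability measure $\mu$ on $K$ with
$$\int\varphi\,d\mu\ge0\qquad\text{for all }\varphi\in\mathcal C. \tag{8}$$
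All linear functions lie in $\mathcal C$, so $\mu$ has barycenter zero.

**Step 2: potentials belong to $\mathcal C$.** Let $|a|<1$. For $a\neq0$ we have $[x,a]=|a|\,\bigl|x-a/|a|^2\bigr|$. Also
$$\Phi(\lambda t)=\lambda^{2-n}\Phi(t)+\Phi(\lambda). \tag{9}$$
So $\psi(\cdot,a)$ is smooth on $B$ and satisfies condition 1. It is $O(|x|^2)$ at the origin. Hence $\Psi(x)=\int_0^1s^{-2}\psi(sx,a)\,ds$ is smooth, satisfies condition 1, and solves $(r\partial_r-1)\Psi=\psi$.

On $\partial B$ we have $[x,a]=|x-a|=:t$, and
$$\partial_r\bigl(\Phi(|x-a|)+\Phi([x,a])\bigr)=t\,\Phi'(t)=1-(n-2)\Phi(t).$$
Adding the terms of $G$ gives
$$(\partial_r-1)G(\cdot,a)=n\,x\cdot a\qquad\text{on }\partial B.$$
Moreover $\Phi(|x|)\in W^{2,1}_{\rm loc}(\mathbb R^{n+1})$. Therefore $\int G(\cdot,a)\,dm(a)\in\mathcal C$ for every smooth probability density $m$ that has barycenter zero and compact support in the open ball.

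**Step 3: the energy inequality.** Since $\Phi(t)\le(t^2-1)/2$, we have $\psi(x,a)\le|x|^2|a|^2/2$. Thus
$$G(x,a)\le\Phi(|x-a|)+\frac{n+3}{2}, \tag{10}$$
and Fatou's lemma shows that $G$ is upper semicontinuous on $B\times B$.

Shrink $\mu$ slightly toward the origin and mollify it radially. This gives densities $m_j$ as in Step 2 that converge weakly to $\mu$. By (8),
$$\iint G\,d\mu\,d\mu\ge\limsup_j\iint G\,d\mu\,dm_j\ge0 .$$
This proves (1), and (10) gives the first consequence.

**Step 4: equatorial slices.** Suppose $\mu$ is supported in a hyperplane $\mathbb R^n$ through the origin. Let $\theta$ be the angle between $x$ and $a$. For $|x||a|<1$,
$$\Phi([x,a])=-\sum_{k\ge1}|x|^k|a|^kZ_k(\theta).$$
Here $Z_k=k^{-1}\cos k\theta$ if $n=2$, and $Z_k=(n-2)^{-1}C_k^{(n-2)/2}(\cos\theta)$ is a Gegenbauer polynomial if $n\ge3$. By the addition theorem for spherical harmonics, each $Z_k$ is a positive semidefinite kernel on $S^{n-1}$. So
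$$\iint\Phi([sx,a])\,d\mu\,d\mu\le0\qquad(0<s<1).$$
This persists at $s=1$, by $[x,a]\le s^{-1/2}[sx,a]$ and (9). Since $\iint x\cdot a\,d\mu\,d\mu=0$, the two terms of $G$ involving $\psi$ have nonpositive energy. Now (1) gives $\iint\Phi(|x-a|)\,d\mu\,d\mu\ge-1$.

**Step 5: sharpness for $n=2$.** Two distinct equatorial disks meet in a diameter $[-1,1]$. On it,
$$G(x,a)=1+\log|x-a|-\sum_{k\ge2}\frac{k+1}{k(k-1)}(xa)^k .$$
For $\mu_0=\frac12\,da$,
$$\int G(x,a)\,d\mu_0(a)=\frac{(1+x)\log(1+x)+(1-x)\log(1-x)}2-\sum_{k=2,4,\dots}\frac{x^k}{k(k-1)}=0 .$$
The logarithm and each term of the series are negative semidefinite on signed measures of mass zero and finite energy. So every probability measure $\mu$ of finite energy on the diameter satisfies
$$\iint G\,d\mu\,d\mu=\iint G\,d(\mu-\mu_0)\,d(\mu-\mu_0)\le0 .$$
Thus the largest possible energy is exactly zero. ∎

## 5. Proof of Theorem D

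By Theorem A, $\Sigma$ is connected. The reflection is a nontrivial isometry of $\Sigma$, so its differential at a fixed point is not the identity. Hence $\Sigma$ meets the mirror $\{x_3=0\}$ orthogonally. It follows that $P$ is a surface with finitely many corners, namely the points of $\partial\Sigma\cap\{x_3=0\}$.

Write
$$F=P\cap\partial B,\qquad P^\circ=\Sigma\cap\{x_3>0,\ |x|<1\},\qquad\pi=(x_1,x_2).$$
The set $P^\circ$ is connected by Theorem A. Let $\Gamma$ be the component of $\partial P$ containing $F$. By hypothesis, $P$ embeds in a closed disk with boundary $\Gamma$. The words "even" and "odd" refer to the reflection.

We use the following consequence of the Jordan curve theorem.

**(J)** Suppose that a function on a surface of genus zero has at least four sectors of alternating sign around an interior zero. Then its positive and negative sets are not both connected.

Indeed, an arc in the positive set joining two positive sectors closes up, through the zero, to a Jordan curve that separates two negative sectors.

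### 5.1. The half surface is a graph

**Lemma 3.** *Let $u\ne0$ be even, with $\Delta u=0$ and $\partial_\eta u=u$. Suppose $\{u>0\}$ and $\{u<0\}$ are connected. Then:*

*(a) $u$ does not take alternating signs at four points of $F$ in cyclic order on $\Gamma$;*

*(b) $du\ne0$ on $P^\circ$.*

*Proof.* (a) Otherwise, join the two positive points by a path in $\{u>0\}$ and the two negative points by a path in $\{u<0\}$. Fold both paths into $P$ by the reflection. We obtain disjoint paths in a disk whose endpoints alternate on the boundary, which is impossible.

(b) The closed form $*du$ vanishes along the mirror part of $\partial P$. The boundary circles other than $\Gamma$ lie in the mirror and generate $H_1(P)$. So $*du=dv$ for a nonconstant harmonic function $v$ on $P$. This function is constant on each mirror arc or circle, and $dv=u\,ds$ along $F$.

Fix $c\in\mathbb R$. The set $\Gamma\cap\{v>c\}$ is connected. Otherwise the derivative of $v$ along $\Gamma$ would take alternating signs at four points, contrary to (a).

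Every component $U$ of $\{v>c\}$ meets $\Gamma$. If it did not, $w=(v-c)\mathbf 1_U$ would vanish on $\Gamma$ and be constant on each other boundary circle. Then
$$\int_P|\nabla w|^2=\int_Pdw\wedge *dv=-\int_{\partial P}w\,du=0,$$
which is absurd.

So $\{v>c\}$ is connected, and likewise $\{v<c\}$. By (J), $v$ has no critical point in $P^\circ$. Hence neither does $u$. ∎

Let $\mathcal R=\{\lambda\pi(p):p\in F,\ \lambda\ge1\}\subset\mathbb R^2$.

**Lemma 4.** *For one choice of unit normal $\nu$, the following hold.*

*(a) We have $\nu_3>0$ on $\Sigma\cap\{x_3>0\}$, and $\pi\ne0$ on $\partial\Sigma$.*

*(b) The map $\pi$ is injective on $P$, and $\pi(P\setminus F)\cap\mathcal R=\emptyset$.*

*(c) On $F$ minus its corners, $\pi/|\pi|$ is a diffeomorphism onto an open subset of $S^1$.*

*Proof.* (a) By Theorem A, Lemma 3 applies to every nonzero linear combination of $x_1,x_2$. So $d\pi$ is invertible on $P^\circ$, and we can choose $\nu$ with $\nu_3>0$ there. Since $\Delta\nu_3=-|A|^2\nu_3$, Hopf's lemma applies at every zero of $\nu_3$ on the smooth part of $\partial P$.

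Suppose $p\in F$, $p_3>0$ and $\nu_3(p)=0$. Let $\tau$ be the unit tangent of $F$ at $p$. The free boundary is a line of curvature, so $d\nu(\tau)=k\tau$ and $d\nu(\eta)=-k\eta$ for some $k$. Hopf's lemma gives $k\ne0$. Since $\nu_3|_F$ has a minimum at $p$, we get $k\tau_3=0$. Thus $e_3$ is orthogonal to both $\tau$ and $\nu$, which forces $p=e_3$.

It remains to exclude $e_3\in F$. Suppose $e_3\in F$, and orient $\Gamma$ by the tangent $\tau$ there, which is horizontal. Choose a nonzero $\ell_0\in\operatorname{span}(x_1,x_2)$ with $\ell_0(\tau)=0$. It has mean zero on $F$. It is not identically zero there, since $\Sigma$ is not flat. After possibly changing its sign, we find $a,b\in F$ with $e_3,a,b$ in cyclic order and $\ell_0(a)<0<\ell_0(b)$.

For small $\varepsilon>0$, the function $\ell_0+\varepsilon\langle\cdot,\tau\rangle$ is negative just before $e_3$, positive just after $e_3$, negative at $a$, and positive at $b$. This contradicts Lemma 3(a).

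(b), (c) The surface $\Sigma$ separates $B$ into two sides $\Omega,\Omega'$, with $\nu$ pointing into $\Omega'$. For $q\in P$ not a corner, let $c_q$ be the path that rises vertically from $q$ to $\partial B$ and then follows a meridian to $e_3$. We claim that $c_q$ meets $\Sigma$ only at $q$.

The velocity of $c_q$ is a positive multiple of $e_3$ or, on $\partial B$, of $e_3-x_3x$. At a point of $\Sigma$ with $x_3>0$, the relevant vector has normal component $\nu_3>0$, because $x\cdot\nu=0$ on $\partial\Sigma$. So at every such meeting the path passes from $\Omega$ to $\Omega'$. There cannot be two such meetings, which proves the claim when $q_3>0$.

If $q_3=0$, then $c_q$ is a limit of paths starting in $P^\circ$, so it avoids $\Omega$. It therefore has no later meeting with $\Sigma$ either. This proves the claim.

The claim gives (b) and the injectivity in (c). The corners cause no exception, since they are the only points of $P$ with $|\pi|=1$. Finally, along $F$ we have $\nu=\pm x\times\tau$, so $x_1\tau_2-x_2\tau_1=\pm\nu_3$. Thus $\pi/|\pi|$ is an immersion away from the corners. ∎

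### 5.2. An index lemma on the sphere

Let $\mathcal H$ be the space of smooth, positively 1-homogeneous functions on $\mathbb R^3\setminus\{0\}$.

**Lemma 5.** *Let $T$ be a finite measure with compact support in $\mathbb R^3\setminus\{0\}$ and with values in positive semidefinite matrices. Suppose that*
$$\mathcal B(f,g)=-\int g\,\langle\nabla^2f,dT\rangle$$
*is symmetric on $\mathcal H$. Then $\mathcal B$ is not negative definite on any two-dimensional subspace.*

*Proof.* Since $g\nabla^2f$ is 0-homogeneous, we may push $T$ forward to $S^2$. Average its rotations against a smooth approximate identity on $SO(3)$, and add $\varepsilon I$ times area measure. The resulting forms are symmetric and converge to $\mathcal B$ on each pair $f,g$. So we may assume that $T$ has a smooth positive definite density.

Then $Lf=\langle T,\nabla^2f\rangle$ is a self-adjoint elliptic operator on $S^2$. For $t\in[0,1]$ put
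$$L_t=(1-t)(\Delta_{S^2}+2)+tL .$$
Let $\lambda_1(t)<\lambda_2(t)\le\cdots$ be the eigenvalues of $-L_t$, which are continuous in $t$. We have $L_t1>0$, so $\lambda_1(t)<0$. The kernel always contains the three-dimensional space of linear functions.

The set of $t$ with $\lambda_2(t)=0$ is closed and contains $0$. We show that it is open.

At such a $t$ the kernel has dimension three, by Cheng's argument [Ch]. Indeed, a larger kernel would contain a nonzero function vanishing together with its gradient at some point. That function would have at least four alternating sectors there. By Courant's theorem it has only two nodal domains, contradicting (J).

Hence $\lambda_5(t)>0$, and this persists for nearby parameters. For those parameters the three known zero eigenvalues must be $\lambda_2,\lambda_3,\lambda_4$. This proves openness, so $\lambda_2(1)=0$. ∎

### 5.3. Even functions

Consider an auxiliary $\mathbb R^3=\mathbb R^2\times\mathbb R$ with coordinates $(y,t)$. Put $Y=(\pi,1)$ on $\Sigma$ and $Z=(0,-1)$. At each point of $\partial\Sigma$ attach the segment
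$$Y_s=Z+s(Y-Z)=(s\pi,\,2s-1),\qquad0\le s\le1.$$
These segments avoid the origin by Lemma 4(a). For $f,g\in\mathcal H$ define
$$\mathcal B(f,g)=-\int_\Sigma g(Y)\,\Delta\bigl(f(Y)\bigr)-\int_{\partial\Sigma}\int_0^1g(Y_s)\,\partial_s^2\bigl(f(Y_s)\bigr)\,ds .$$
Since $Y$ is harmonic and $Y_s$ is affine in $s$, this form is given by a positive semidefinite measure as in Lemma 5.

We integrate by parts, using Euler's identity $df_z(z)=f(z)$ and the balancing relations
$$\partial_\eta Y+(Y-Z)=2Y,\qquad\int_{\partial\Sigma}(Y-Z)=-2|\partial\Sigma|\,Z.$$
The result is
$$\mathcal B(f,g)=\int_\Sigma\langle\nabla (f\circ Y),\nabla (g\circ Y)\rangle+\int_{\partial\Sigma}\Bigl(\int_0^1\partial_sf(Y_s)\,\partial_sg(Y_s)\,ds-2f(Y)g(Y)-2f(Z)g(Z)\Bigr). \tag{11}$$
This is symmetric, so Lemma 5 applies.

Let $\mathcal V$ be the space of functions $u=(f_0+f_1)\circ\pi$ on $\Sigma$, where

- $f_0$ is positively 1-homogeneous on $\mathbb R^2$ and smooth away from $0$;
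- $f_1\in C_c^\infty(\mathbb R^2\setminus\mathcal R)$. The set $\mathcal R$ is closed, because $\pi\ne0$ on $F$.

**Claim 1.** *$Q$ is not negative definite on any two-dimensional subspace of $\mathcal V$.*

Given $u\in\mathcal V$, put
$$f(y,t)=f_0(y)+t\,f_1(y/t)\,\mathbf 1_{\{t>0\}} .$$
Then $f(Y)=u$. On the segments we have $f(Y_s)=su$, because $s\pi/(2s-1)\in\mathcal R$ for $s>1/2$. So the right side of (11), with $g=f$, equals
$$\int_\Sigma|\nabla u|^2+\int_{\partial\Sigma}(u^2-2u^2)=Q(u).$$

The function $f$ may fail to be smooth on the axis $\{y=0\}$. Choose a smooth $\beta$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. Multiply the term $f_0(y)$ by $\beta\bigl(|y|/(\varepsilon|(y,t)|)\bigr)$. This gives functions $f_\varepsilon\in\mathcal H$ with uniformly bounded gradients. Near any point off the axis they equal $f$ for small $\varepsilon$.

By (11) and dominated convergence, $\mathcal B(f_\varepsilon,f_\varepsilon)\to Q(u)$. The construction is linear in $(f_0,f_1)$, so Lemma 5 proves the claim.

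**Claim 2.** *$\mathcal V$ is dense in the even subspace of $H^1(\Sigma)$.*

Points have zero capacity, so it suffices to approximate a smooth even $u$ that vanishes near the corners. By Lemma 4(c), there is an $f_0$ as above with $f_0\circ\pi=u$ on $\partial\Sigma$. The difference $u-f_0\circ\pi$ is even and lies in $H^1_0(\Sigma)$. It therefore suffices to show that every even $v\in C_c^\infty(\Sigma\setminus\partial\Sigma)$ has the form $f_1\circ\pi$.

Near a point of $P^\circ$, the map $\pi$ is a local diffeomorphism, so $v$ is a smooth function of $\pi$.

Near an interior point of $\Sigma$ on the mirror, rotate the horizontal coordinates so that $\Sigma$ is a graph $x_2=h(x_1,x_3)$, with $h$ even in $x_3$. Hopf's lemma for $\nu_3$ gives $\partial_3^2h\ne0$ at the point. By Whitney's theorem [Wh], a smooth function that is even in $x_3$ is a smooth function of $(x_1,x_3^2)$. This applies to both $h$ and $v$. By the inverse function theorem, $(x_1,x_3^2)$ is locally a smooth function of $(x_1,x_2)$. So again $v$ is locally a smooth function of $\pi$.

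By Lemma 4(b), $\pi$ is a homeomorphism of $P$ onto its image, and the compact set $\pi(\operatorname{spt}v)$ misses $\mathcal R$. A partition of unity in $\mathbb R^2\setminus\mathcal R$ now produces $f_1$. This proves the claim.

Suppose $u$ were an even eigenfunction with eigenvalue in $(0,1)$. Then $Q$ would be negative definite on $\operatorname{span}(1,u)$. Claims 1 and 2 exclude this.

### 5.4. Conclusion

Let $u$ be an odd eigenfunction. Since $x_3$ vanishes simply along the mirror, $u=x_3w$ with $w$ smooth. Integration by parts gives
$$Q(u)=\int_\Sigma x_3^2\,|\nabla w|^2 .$$
So the eigenvalue of $u$ is at least $1$, with equality only if $u$ is a multiple of $x_3$. Every eigenspace splits into even and odd parts. Hence $\sigma_1(\Sigma)=1$.

By Proposition 1, every nonzero even first eigenfunction now satisfies the hypotheses of Lemma 3. So for $p\in P^\circ$, the map $u\mapsto du(p)$ is injective on the even part of the first eigenspace. That part therefore has dimension at most two, and it is spanned by $x_1,x_2$. This proves Theorem D. ∎
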